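\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\def\Prob{\mathrm{P}}
\def\E{\mathrm{E}}
\def\R{\mathbb{R}}
\def\cx{\leq_{cx}}
\def\FDR{\mathrm{FDR}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Combination and multiple testing of mid-p-values:\\
a sharp bound from the convex order in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mid-p-values, posterior predictive p-values and averaged p-values arise by taking conditional expectations of exact p-values, and so are dominated by them in the convex order. We determine which tests remain usable with such inputs, and at what price. The main result is that if $X$ is dominated in the convex order by a log-concave random vector $Y$, then $\Prob(X\notin A)\leq e\,\Prob(Y\notin A)$ for every convex set $A$, in every dimension. For $n$ uniform p-values the best constant is $(1+1/n)^n$, which extends Meng's factor of two from one p-value to every test with a convex acceptance region. The inputs need not be independent. Conversely, the worst-case size of any test whatever is, within the same factor, the nominal size of its largest convex acceptance subregion. An arbitrary monotone test can be repaired by multiplying its inputs by about $\log n$, and no less will do. As an application, the false discovery rate of the Benjamini--Hochberg procedure is bounded independently of the number of hypotheses.
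\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $n$ test statistics, some of them discrete, are converted by auxiliary randomisation into p-values $U_1,\ldots,U_n$ which are independent and uniform under a joint null hypothesis. Write $U=(U_1,\ldots,U_n)$. An analyst who does not want conclusions to depend on the randomisation can average it out, and report
\begin{equation}
X=\E(U\mid\mathcal G),\label{eq:mid}
\end{equation}
where $\mathcal G$ is the information in the data. If the null distributions are known, $X_i$ is the mid-p-value of \citet{lancaster52}. If they involve a parameter with a prior distribution, $X_i$ is a posterior predictive p-value \citep{meng94}, and the coordinates of $X$ are usually dependent. In either case Jensen's inequality gives
\begin{equation}
\E\{h(X)\}\leq\E\{h(U)\}\quad\text{for every convex }h:\R^n\to\R,\label{eq:cx}
\end{equation}
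which is the \emph{convex order}, $X\cx U$. We call a vector satisfying \eqref{eq:cx} \emph{jointly sub-uniform}. Independent variables that are each sub-uniform have this property, and so does an average of arbitrarily dependent copies of $U$.

\citet{rhl19} introduced the convex order to meta-analysis. They bounded the tails of two statistics of independent sub-uniform variables, the sum and Fisher's statistic, and proposed multiple testing as a further and apparently harder problem; see also \citet{rl14}. Since then, \citet{wang24} has studied merging rules for a slightly larger class of inputs, mainly under arbitrary dependence. \citet{contador23} have given asymptotically exact calibrations when the null distributions are known, and \citet{chen20} have examined the Benjamini--Hochberg procedure with mid-p-values.

On the real line, the convex order is known to imply a tail bound with only a constant loss. The constant is $2$ for a uniform variable \citep{ruschendorf82,meng94} and $e$ for a variable with a log-concave tail \citep{pinelis98,bentkus04}, and $(1+s)^{1/s}$ is the corresponding constant for power means of p-values \citep{vovk20}. These results handle a single convex statistic whose null tail is sufficiently regular. Many tests, however, maximise over a large number of dependent statistics, and have a null distribution that is irregular or known only by simulation. We know of no earlier bound with a constant loss for such tests.

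In this article we show that the one-dimensional constants hold for all convex acceptance regions in all dimensions, with no condition on the statistic. We also show that convexity is essentially necessary. The two classes of tests that we treat, convex and monotone, are those singled out on grounds of admissibility by \citet{birnbaum54}.

Section~\ref{sec:main} gives an overview of the results, and Section~\ref{sec:example} applies them to a network monitoring model. Section~\ref{sec:details} contains the formal statements and describes their relation to recent work in convex geometry. Section~\ref{sec:conclusion} lists some open questions. Proofs are collected in the Appendix.

\section{Main results}\label{sec:main}

Throughout this section $X$ is any jointly sub-uniform vector of length $n$. A test is described by its acceptance region $A$, and its \emph{nominal size} is $\Prob(U\notin A)$. Our central result is that, for every convex $A$,
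\begin{equation}
\Prob(X\notin A)\leq(1+1/n)^n\,\Prob(U\notin A)\leq e\,\Prob(U\notin A).\label{eq:headline}
\end{equation}
One may therefore compute a combined p-value as though the inputs were independent and uniform, by simulation if necessary, and multiply it by $e$. This covers the sum, Fisher's and Tippett's methods, the harmonic mean, and rank-truncated products \citep{dudbridge03}. It also covers any test that rejects when at least one member of a collection of such tests does, with no union bound. The first constant in \eqref{eq:headline} is attained for every $n$. The factor $e$ remains valid when $U$ is replaced by any log-concave vector, for instance a Gaussian vector with any non-singular covariance.

There is a converse. For an arbitrary region $A$, let $\kappa(A)$ be the infimum of the nominal sizes of the convex subsets of $A$. Then
\begin{equation}
\kappa(A)\leq\sup_{X\cx U}\Prob(X\notin A)\leq e\,\kappa(A).\label{eq:converse}
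\end{equation}
Up to a factor of $e$ in the level, convex tests are thus a complete class for jointly sub-uniform inputs.

A test that is merely monotone can have nominal size near zero and true size one. It can always be repaired by inflating its inputs: if its rejection region is $D$, then
\begin{equation}
\Prob\left[\{1+\log(2n)\}X\in D\right]\leq 2\,\Prob(U\in D),\label{eq:monotone}
\end{equation}
and the multiplier is asymptotically the smallest possible.

Finally, consider multiple testing. Closed testing with convex local tests is valid when run at level $\alpha/e$. The Benjamini--Hochberg procedure at level $\alpha$ has false discovery rate at most $7\alpha$ if the null inputs are jointly sub-uniform given the others. If the non-null inputs may depend on the null inputs in any way, the rate is $O\{\alpha\log(1/\alpha)\}$. Neither bound involves the number of hypotheses.

\section{Example: monitoring a network with unknown rates}\label{sec:example}

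We illustrate the results on a version of the intrusion model of \citet{rhl19}. The illustration is analytical, and their data are not re-analysed. Under normal behaviour, the time $W_{ij}$ until computer $i$ first contacts computer $j$ is exponential with rate $\lambda_j$. The times are independent given the rates, which have independent Gamma priors. The variables $U_{ij}=1-\exp(-\lambda_jW_{ij})$ are then independent and uniform. They cannot be observed, because the rates are unknown and the times are censored.

Let $\mathcal G_t$ be the information available at time $t$, and let $a_j$ and $b_j$ be the shape and rate of the Gamma posterior of $\lambda_j$ at that time. Formula \eqref{eq:mid} becomes
\[
X_{ij}(t)=\E(U_{ij}\mid\mathcal G_t)=
\begin{cases}
1-(1+W_{ij}/b_j)^{-a_j}&\text{if }W_{ij}\leq t,\\
1-\tfrac12(1+t/b_j)^{-a_j}&\text{otherwise.}
\end{cases}
\]
These are posterior averages of mid-p-values. Those with the same destination $j$ are dependent, so bounds that assume independence do not apply.

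An intruder might create a star of new edges, a path, or some other pattern. Given a family $\mathcal S$ of overlapping sets of edges, a natural rule is to raise an alarm when
\[
-2\sum_{(i,j)\in S}\log X_{ij}(t)\geq z_S\quad\text{for some }S\in\mathcal S.
\]
The region of no alarm is convex. Choose the thresholds $z_S$ so that independent uniform inputs would trigger an alarm with probability $\alpha/e$. By \eqref{eq:headline}, the false alarm probability under the model, prior included, is at most $\alpha$. By Corollary~\ref{cor:jensen} below, the same bound holds for the probability of \emph{ever} raising a false alarm when the rule is applied at a sequence of times $t_1<t_2<\cdots$.

Dependence, discreteness, the unknown rates and the repeated looks are all paid for by one factor of $e$. For comparison, dividing a level of $10^{-6}$ by $e$ moves a one-sided Gaussian threshold from $4.75$ to $4.95$.

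\section{Tests based on sub-uniform vectors: further details}\label{sec:details}

For integrable random vectors, $X\cx Y$ means that $\E\{h(X)\}\leq\E\{h(Y)\}$ for every convex $h:\R^n\to\R$. By monotone approximation, the inequality extends to lower semicontinuous convex $h$ with values in $[0,\infty]$. All acceptance and rejection regions are taken to be Borel sets.

The order holds if $X=\E(Y\mid\mathcal G)$, or if $X$ is an average of arbitrarily dependent copies of $Y$. It is inherited by subvectors. Moreover, $X\cx U$ whenever each $X_i$ is sub-uniform conditionally on $X_1,\ldots,X_{i-1}$. To see this, replace the coordinates by independent uniform variables one at a time, starting with the last.

\subsection{Convex tests}

Let $\phi_s(u)=(u^s-1)/s$ for $s\neq0$, and $\phi_0(u)=\log u$. Each $\phi_s$ is increasing. A probability measure $\mu$ on $\R^n$ is \emph{$s$-concave} if
\begin{equation}
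\phi_s[\mu\{\theta B_0+(1-\theta)B_1\}]\geq\theta\phi_s\{\mu(B_0)\}+(1-\theta)\phi_s\{\mu(B_1)\}\label{eq:sconcave}
\end{equation}
for $0<\theta<1$ and all open sets $B_0,B_1$ of positive measure. By \citet{borell75}, the uniform law on a convex body in $\R^n$ is $(1/n)$-concave, a law with a log-concave density is $0$-concave, and a multivariate $t$ law with $\nu$ degrees of freedom is $(-1/\nu)$-concave. For $s>-1$ put
\[
c(s)=(1+s)^{1/s},\qquad c(0)=e.
\]

\begin{theorem}\label{thm:main}
Let $Y$ be an integrable random vector in $\R^n$ that has a density and an $s$-concave law, where $-1<s\leq1/n$. If $X\cx Y$, then for every convex set $A$,
\begin{equation}
\Prob(X\notin A)\leq c(s)\,\Prob(Y\notin A).\label{eq:main}
\end{equation}
The constant is attained for every $s\in(-1,1]$ with $n=1$. It is also attained for every $n$ with $Y=U$ and $s=1/n$.
\end{theorem}

The case $Y=U$ is \eqref{eq:headline}. Gaussian $Y$ covers Stouffer's method and maximum and chi-square tests, applied to conditional expectations of normal scores. For multivariate $t$ statistics with $\nu>1$ degrees of freedom the constant is $(1-1/\nu)^{-\nu}$.

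When $X$ is constant, \eqref{eq:main} is the inequality of \citet{grunbaum60}, in the form extended to $s$-concave laws \citep[see][]{caplin91}: a half-space containing the mean has probability at least $1/c(s)$. One might try to apply this conditionally on $\mathcal G$. That succeeds for independent mid-p-values with known null distributions, where the conditional law is uniform on a box and symmetry even gives the constant $2$. In general it fails, because the conditional laws in \eqref{eq:mid} can be arbitrarily skewed.

Our proof uses a different decomposition, which depends on $A$ and not on $X$. We bound the indicator of the rejection region by a piecewise affine convex function, and optimise its slopes. At the optimum, each cell on which the function is affine and positive has its centroid in a half-space of rejection. Gr\"unbaum's inequality can then be applied cell by cell.

Partitions of this kind, called power diagrams, appear in information design \citep{kleiner24}. The closest earlier work is the solution of Talagrand's convexity problem by \citet{hua26}. Building on work on martingale Schr\"odinger bridges and power diagrams, they show that a finitely supported vector dominated by a Gaussian, with some slack, has a martingale coupling whose conditional laws are log-concave. Their proposition applies to other log-concave $Y$, and with Gr\"unbaum's inequality and an approximation argument it would give a second proof of the case $s=0$. As far as we know, that consequence has not been drawn. It does not give the sharp constants for $s\neq0$.

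\begin{corollary}\label{cor:jensen}
Let $Y$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] If $X\cx Y$ and $g\geq0$ is a Borel function with convex sublevel sets, then $\E\{g(X)\}\leq c(s)\,\E\{g(Y)\}$.
\item[(ii)] If $\mathcal G_1\subseteq\mathcal G_2\subseteq\cdots$ and $A$ is convex, then
\[
\Prob\{\E(Y\mid\mathcal G_t)\notin A\text{ for some }t\}\leq c(s)\,\Prob(Y\notin A).
\]
\end{enumerate}
\end{corollary}

Part (i) is a conditional Jensen inequality for quasi-convex functions. For instance, Rao--Blackwellising an estimator with a log-concave distribution can multiply its risk under a non-negative quasi-convex loss by at most $e$.

\subsection{Tests that are not convex}

For any set $A\subseteq\R^n$ define
\[
\kappa(A)=\inf\{\Prob(Y\notin B):B\subseteq A,\ B\text{ convex}\},\qquad
w(A)=\sup_{X\cx Y}\Prob(X\notin A).
\]

\begin{theorem}\label{thm:converse}
With $Y$ as in Theorem~\ref{thm:main}, $\kappa(A)\leq w(A)\leq c(s)\,\kappa(A)$ for every Borel set $A$.
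\end{theorem}

Suppose a test has size at most $\alpha$ for all $X\cx Y$. Then for any $\alpha'>\alpha$ there is a convex test of nominal size at most $\alpha'$ that rejects whenever the first test does.

The lower bound is a duality argument of a familiar type. Related arguments appear in \citet{dworczak24} and in a step of \citet{hua26} that is due to Talagrand. \citet[Corollary~14.7]{ercan26} proves a result in this direction for events of probability one. What is new is the matching upper bound, which determines $w(A)$ up to a constant at every level.

Call $D\subseteq[0,\infty)^n$ \emph{decreasing} if $y\in D$ and $0\leq x\leq y$ coordinatewise imply $x\in D$. These are the rejection regions of monotone tests. With independent inputs, doubling each one makes any monotone test valid. Under joint sub-uniformity the correct multiplier is different.

\begin{theorem}\label{thm:monotone}
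Let $0<\delta<1$ and $L=1+\log(n/\delta)$. For every decreasing set $D$ and every jointly sub-uniform $X$,
\[
\Prob(LX\in D)\leq\Prob(U\in D)/(1-\delta).
\]
Conversely, for any $\varepsilon\in(0,1)$ and all large $n$, there are a decreasing $D$ and a jointly sub-uniform $X$ such that $\Prob(U\in D)\leq\varepsilon$ and $(1-\varepsilon)(\log n)X\in D$ almost surely.
\end{theorem}

The proof smooths the cells of Theorem~\ref{thm:main} into log-concave weights. We take this device from \citet{hua26}; \citet{hu26} also use log-concavity of a coupling to control the tails of individual coordinates.

\subsection{Multiple testing}

Now there are $m$ hypotheses with one input each, and $X$ is the vector of the $n$ inputs whose null hypotheses are true. Put $\pi_0=n/m$.

A closed testing procedure can make an error only if it rejects the intersection of all true null hypotheses. Suppose $X$ is jointly sub-uniform and every local test is convex with nominal size at most $\alpha/e$. By Theorem~\ref{thm:main}, the familywise error rate is at most $\alpha$, and the simultaneous bounds of \citet{goeman11} have confidence at least $1-\alpha$. Nothing is assumed about the non-null inputs.

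Tests based on the order statistics $X_{(1)}\leq\cdots\leq X_{(n)}$, such as those of Simes and of Berk and Jones, are generally not convex. They can all be adapted by averaging their critical values.

\begin{corollary}\label{cor:order}
Suppose $\Prob(U_{(k)}\leq b_k\text{ for some }k)\leq\alpha$, and let $\bar b_k=(b_1+\cdots+b_k)/k$. If $X$ is jointly sub-uniform, then
\[
\Prob(X_{(k)}\leq\bar b_k\text{ for some }k)\leq e\alpha.
\]
In particular, for $a>0$,
\begin{equation}
\Prob(X_{(k)}\leq ka/n\text{ for some }k)\leq2ea.\label{eq:simes}
\end{equation}
\end{corollary}

Doubling the inputs and allowing for arbitrary dependence, as in \citet{by01}, would give $2a\sum_{k\leq n}1/k$ in place of $2ea$. With $n=400{,}000$ this is about $27a$, against $5.44a$.

The procedure of \citet{bh95} at level $\alpha$ finds the largest $R$ such that at least $R$ inputs are at most $\alpha R/m$, and rejects the corresponding $R$ hypotheses. If $V$ of these are true, its false discovery rate is $\FDR=\E\{V/\max(R,1)\}$.

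\begin{theorem}\label{thm:fdr}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] If $X$ is jointly sub-uniform and $\beta=2e\pi_0\alpha\leq1$, then $\FDR\leq\beta\{1+\log(1/\beta)\}$, however the non-null inputs depend on $X$.
\item[(ii)] If $X$ is jointly sub-uniform conditionally on the non-null inputs, then $\FDR\leq7\pi_0\alpha$. The constant $7$ cannot be replaced by any number below $4$.
\end{enumerate}
\end{theorem}

Part (i) combines \eqref{eq:simes} with the linking argument of \citet{su18}, who shows that the order $\alpha\log(1/\alpha)$ can occur even for exact p-values. In part (ii), treating the case $V\geq2$ separately follows \citet{dwork21}. If all inputs are independent, doubling gives the bound $2\pi_0\alpha$. The lower bound of $4$ shows that this no longer holds under joint sub-uniformity.

\section{Conclusion}\label{sec:conclusion}

The convex order controls the probability of leaving any convex set up to a constant, and essentially no other control is available from it. For jointly sub-uniform inputs this replaces calculations for individual statistics by a single rule, which extends to sequential monitoring and to multiple testing.

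The assumption is a joint one: sub-uniform margins with unrestricted dependence are not enough. The bounds are also worst-case, and exact convolution will do better when the null distributions are known and the inputs are independent. Two constants remain open. When the inputs are required to be independent, the best constant in \eqref{eq:headline} lies between $2$ and $(1+1/n)^n$. The best constant in Theorem~\ref{thm:fdr}(ii) lies between $4$ and $7$.

\appendix
\section*{Appendix}

The first lemma is Gr\"unbaum's inequality for $s$-concave laws. We include its short proof.

\begin{lemma}\label{lem:grunbaum}
Let $Z$ be integrable, with a density and an $s$-concave law, $s>-1$. If $\ell$ is a non-constant affine function and $\E\{\ell(Z)\}\geq0$, then $\Prob\{\ell(Z)>0\}\geq1/c(s)$.
\end{lemma}

\begin{proof}
Let $\xi=\ell(Z)$ and $G(t)=\Prob(\xi>t)$. Applying \eqref{eq:sconcave} to parallel half-spaces shows that $\phi_s\circ G$ is concave on the interval $\{G>0\}$, which contains $\xi$ almost surely. Since $G$ is continuous, $G(\xi)$ is uniform. By Jensen's inequality,
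\[
\phi_s\{G(\E\xi)\}\geq\int_0^1\phi_s(u)\,du=-\frac1{1+s}=\phi_s\{1/c(s)\}.
\]
Hence $G(0)\geq G(\E\xi)\geq1/c(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: polyhedra.} Let $A=\{y:\ell_j(y)\leq0,\ j=1,\ldots,N\}$, where the $\ell_j$ are non-constant affine functions and none is a positive multiple of another. If $\E\{\ell_j(Y)_+\}=0$, then $\E\{\ell_j(X)_+\}=0$ by the convex order, and deleting $\ell_j$ changes neither side of \eqref{eq:main}. We may therefore assume that $N\geq1$ and $\E\{\ell_j(Y)_+\}>0$ for all $j$.

For $\lambda\in(0,\infty)^N$ define
\[
f_\lambda(y)=\max\{0,\,1+\lambda_1\ell_1(y),\,\ldots,\,1+\lambda_N\ell_N(y)\},\qquad\Psi(\lambda)=\E\{f_\lambda(Y)\}.
\]
The function $f_\lambda$ is convex, non-negative, and at least $1$ outside $A$. Therefore
\begin{equation}
\Prob(X\notin A)\leq\E\{f_\lambda(X)\}\leq\Psi(\lambda)\quad\text{for every }\lambda.\label{eq:majorant}
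\end{equation}

Fix $\varepsilon>0$. Since $f_\lambda\geq\lambda_j(\ell_j)_+$ for each $j$, there is $\gamma>0$ such that $\Psi(\lambda)\geq\gamma\sum_j\lambda_j$ for all $\lambda$. The continuous function
\[
\Psi(\lambda)-\varepsilon\sum_{j=1}^N\log\lambda_j
\]
thus tends to infinity as $\lambda$ leaves the compact subsets of $(0,\infty)^N$, and so has a minimiser. Fix this $\lambda$, and let
\[
K_j=\{y:1+\lambda_j\ell_j(y)>0,\ \lambda_j\ell_j(y)>\lambda_i\ell_i(y)\text{ for all }i\neq j\}.
\]
These sets are open, convex and disjoint.

The $N+1$ affine functions defining $f_\lambda$ are distinct, and $Y$ has a density, so almost surely there are no ties among their values at $Y$. The difference quotients of $f_\lambda(y)$ in $\lambda_j$ are bounded by $|\ell_j(y)|$. By dominated convergence, $\partial\Psi/\partial\lambda_j=\E\{\ell_j(Y);Y\in K_j\}$. The first-order conditions are therefore
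\begin{equation}
\lambda_j\,\E\{\ell_j(Y);Y\in K_j\}=\varepsilon,\qquad j=1,\ldots,N.\label{eq:foc}
\end{equation}

In particular $\Prob(Y\in K_j)>0$, and $\ell_j(Y)$ has positive conditional mean given $Y\in K_j$. Conditioning on an open convex set preserves \eqref{eq:sconcave}, so Lemma~\ref{lem:grunbaum} gives
\[
\Prob(Y\in K_j)\leq c(s)\,\Prob\{Y\in K_j,\ \ell_j(Y)>0\}\leq c(s)\,\Prob(Y\in K_j\setminus A).
\]
Now $f_\lambda=1+\lambda_j\ell_j$ on $K_j$, and $f_\lambda(Y)=0$ almost surely outside the union of the $K_j$. Using \eqref{eq:foc} and the disjointness of the cells,
\[
\Psi(\lambda)=\sum_{j=1}^N\Prob(Y\in K_j)+N\varepsilon\leq c(s)\,\Prob(Y\notin A)+N\varepsilon.
\]
Combine this with \eqref{eq:majorant} and let $\varepsilon\to0$.

\emph{Step 2: general convex sets.} The cases $A=\emptyset$ and $A=\R^n$ are trivial. Any other closed convex set is a countable intersection of closed half-spaces, so \eqref{eq:main} follows from Step~1 by monotone convergence.

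Now let $A\neq\R^n$ be any convex set. The sets $A_k=\{y:\mathrm{dist}(y,A^c)\geq1/k\}$ are closed and convex, and increase to the interior of $A$. The boundary of a convex set has Lebesgue measure zero, so
\[
\Prob(X\notin A)\leq\Prob(X\notin A_k)\leq c(s)\,\Prob(Y\notin A_k)\longrightarrow c(s)\,\Prob(Y\notin A).
\]

\emph{Step 3: sharpness.} Let $Y=-\phi_s(U_1)$. This is a generalised Pareto variable, whose law is $s$-concave \citep{borell75}. Fix $p\in(0,1)$ and let $X$ be the conditional expectation of $Y$ given the indicator of $\{U_1\leq p\}$. On that event $X$ equals $x=-\phi_s\{p/c(s)\}$, and otherwise it is smaller. For $A=(-\infty,x)$ we get $\Prob(X\notin A)=p$ and $\Prob(Y\notin A)=p/c(s)$.

For $Y=U$, let $X$ be the conditional expectation of $U$ given the indicator of $\{\sum_iU_i\leq1\}$. This event has probability $1/n!$, and on it every $X_i$ equals $1/(n+1)$. For $A=\{u:\sum_iu_i>n/(n+1)\}$ we get $\Prob(X\notin A)\geq1/n!$ and $\Prob(U\notin A)=\{n/(n+1)\}^n/n!$.
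\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jensen}]
For (i), apply Theorem~\ref{thm:main} to $A=\{g\leq t\}$ and integrate over $t>0$. For (ii), let $X_t=\E(Y\mid\mathcal G_t)$ and let $\tau$ be the first $t$ with $X_t\notin A$. For finite $T$, optional stopping gives $X_{\tau\wedge T}=\E(Y\mid\mathcal G_{\tau\wedge T})\cx Y$. Hence $\Prob(\tau\leq T)=\Prob(X_{\tau\wedge T}\notin A)\leq c(s)\,\Prob(Y\notin A)$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The upper bound follows by applying Theorem~\ref{thm:main} to each convex $B\subseteq A$. For the lower bound write $w=w(A)$. We may assume that $w<1$ and $A\neq\R^n$. Let $x_1,x_2,\ldots$ be a sequence in $A^c$ that is dense in $A^c$, and let $\mu$ be the law of $Y$.

Fix $N$. The set $\mathcal K$ of $k=(k_1,\ldots,k_N)\in L^\infty(\mu)^N$ with $k_j\geq0$ and $\sum_jk_j\leq1$ is convex and weak-$*$ compact. For $v=(v_1,\ldots,v_N)\in(\R^n)^N$ let
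\begin{align*}
H(k,v)&=\sum_{j=1}^N\E\left[k_j(Y)\{1+\langle v_j,Y-x_j\rangle\}\right],\\
f_v(y)&=\max\Big[0,\ \max_{j\leq N}\{1+\langle v_j,y-x_j\rangle\}\Big].
\end{align*}
The function $H$ is affine and continuous in each argument. The minimax theorem of \citet{sion58} gives
\[
\sup_{k\in\mathcal K}\inf_vH(k,v)=\inf_v\sup_{k\in\mathcal K}H(k,v)=\inf_v\E\{f_v(Y)\}.
\]

The inner infimum on the left is $-\infty$ unless $\E\{k_j(Y)(Y-x_j)\}=0$ for all $j$. If these equations hold, draw a label $J\in\{0,\ldots,N\}$ with $\Prob(J=j\mid Y)=k_j(Y)$ for $j\geq1$. Then $X=\E(Y\mid J)$ satisfies $X\cx Y$, and equals $x_j\notin A$ on $\{J=j\}$. The inner infimum is then $\Prob(J\neq0)\leq w$.

It follows that some $v$ has $\E\{f_v(Y)\}\leq w+1/N$. The open convex set $B_N=\{f_v<1\}$ contains none of $x_1,\ldots,x_N$, and $\mu(B_N)\geq1-w-1/N$ by Markov's inequality.

Fix $0<\eta<1-w$ and a closed ball $K$ with $\mu(K)\geq1-\eta$. The compact convex sets $C_N=\overline{B_N}\cap K$ are non-empty for large $N$. By the Blaschke selection theorem, a subsequence converges in the Hausdorff metric to a compact convex set $C$. Every neighbourhood of $C$ contains all late members of the subsequence, so $\mu(C)\geq1-w-\eta$.

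The support functions converge uniformly, so each interior point of $C$ is interior to all late members of the subsequence, and hence lies in the corresponding $B_N$. The interior of $C$ therefore contains no $x_j$. Being open, it is contained in $A$. It is convex and has measure $\mu(C)$, so $\kappa(A)\leq w+\eta$. Let $\eta\to0$.
\end{proof}

The proof of Theorem~\ref{thm:monotone} needs a standard tail bound.

\begin{lemma}\label{lem:tail}
Let $\xi\geq0$ have a log-concave density and $\E(\xi)\leq a$. Then $\Prob(\xi>La)\leq e^{1-L}$ for $L\geq1$.
\end{lemma}

\begin{proof}
Let $q=\Prob(\xi>La)$. Then $q<1$, and we may assume $q>0$. The survival function of $\xi$ is log-concave and equals $1$ at zero, so it is at least $q^{t/(La)}$ for $0\leq t\leq La$. Integrating, $a\geq La(1-q)/\log(1/q)$. Since $q\log(1/q)\leq1-q$, this gives $L\leq\log(1/q)/(1-q)\leq1+\log(1/q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
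First let $D$ be a union of boxes $[0,Lx_j]$, $j=1,\ldots,N$, where each $x_j$ has positive coordinates $x_{ji}$. Fix $\varepsilon>0$. For positive numbers $v=(v_{ji})$ put $\ell_0=0$ and
\[
\ell_j(u)=1+\sum_{i=1}^nv_{ji}(x_{ji}-u_i),\qquad
f_v=\varepsilon\log\sum_{j=0}^Ne^{\ell_j/\varepsilon},\qquad
k_j=e^{(\ell_j-f_v)/\varepsilon}.
\]
The function $f_v$ is convex and $f_v\geq\max_j\ell_j$. So $f_v\geq0$ everywhere and $f_v\geq1$ on each box $[0,x_j]$, whence $\Prob(LX\in D)\leq\E\{f_v(U)\}$. The weights $k_0,\ldots,k_N$ are positive and log-concave, and sum to one.

For each $j\geq1$ we have $\E\{f_v(U)\}\geq\Prob(U\leq x_j/2)\sum_iv_{ji}x_{ji}/2$. As in the proof of Theorem~\ref{thm:main}, it follows that $\E\{f_v(U)\}-\varepsilon\sum_{j,i}\log v_{ji}$ has a minimiser. At the minimiser,
\begin{equation}
v_{ji}\,\E\{k_j(U)(x_{ji}-U_i)\}=\varepsilon\quad\text{for all }j\geq1\text{ and all }i.\label{eq:foc2}
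\end{equation}

Consider the law on $[0,1]^n$ with density proportional to $k_j$. It is log-concave, so its marginals are log-concave \citep{borell75}. By \eqref{eq:foc2}, its $i$th coordinate has mean less than $x_{ji}$. By Lemma~\ref{lem:tail} and a union bound, it gives the box $[0,Lx_j]$ probability at least $1-ne^{1-L}=1-\delta$. Summing over $j$,
\[
(1-\delta)\sum_{j=1}^N\E\{k_j(U)\}\leq\sum_{j=1}^N\E\{k_j(U);U\in D\}\leq\Prob(U\in D).
\]
We also have
\[
f_v=\sum_{j=0}^Nk_j\ell_j-\varepsilon\sum_{j=0}^Nk_j\log k_j\leq\sum_{j=1}^Nk_j\ell_j+\varepsilon\log(N+1),
\]
and \eqref{eq:foc2} gives $\E\{k_j(U)\ell_j(U)\}=\E\{k_j(U)\}+n\varepsilon$. Therefore
\[
\Prob(LX\in D)\leq\Prob(U\in D)/(1-\delta)+\varepsilon\{Nn+\log(N+1)\}.
\]
Letting $\varepsilon\to0$ proves the bound for finite unions of boxes.

For general $D$, take a compact $C\subseteq D$. The union $C'$ of the boxes $[0,d]$, $d\in C$, is compact and contained in $D$. For $\eta>0$, compactness lets us cover $C$ by finitely many boxes $[0,d+(\eta,\ldots,\eta)]$ with $d\in C$. Their union lies within distance $\eta\sqrt n$ of $C'$. Applying the case already proved and letting $\eta\to0$ gives
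\[
(1-\delta)\,\Prob(LX\in C)\leq\Prob(U\in C')\leq\Prob(U\in D).
\]
Now take the supremum over $C$.

For the converse, form $b=\lfloor n/k\rfloor$ disjoint blocks of $k=\lceil(\log n)^2\rceil$ coordinates. Let $X$ be the conditional expectation of $U$ given the position of the smallest coordinate in each block. Every block then contains a coordinate of $X$ equal to $1/(k+1)$. Put $t=(1-\varepsilon)(\log n)/(k+1)$, and let $D$ consist of the vectors having a coordinate at most $t$ in every block. Then $(1-\varepsilon)(\log n)X\in D$ almost surely. On the other hand, $t\to0$ and $(1-t)^k\geq e^{-kt/(1-t)}\geq n^{-(1-\varepsilon)/(1-t)}$, so
\[
\Prob(U\in D)=\{1-(1-t)^k\}^b\leq\exp\{-b(1-t)^k\}\leq\exp(-n^{\varepsilon-o(1)})\longrightarrow0.\qedhere
\]
\end{proof}

The remaining proofs use the identity of \citet{simes86}:
\begin{equation}
\Prob(U_{(k)}\leq ka/n\text{ for some }k)=a,\qquad0\leq a\leq1.\label{eq:simesid}
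\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The sum of the $k$ smallest coordinates is a concave function, so
\[
A=\{x:x_{(1)}+\cdots+x_{(k)}>k\bar b_k\text{ for all }k\}
\]
is convex. It contains every $x$ with $x_{(k)}>b_k$ for all $k$, so $\Prob(U\notin A)\leq\alpha$. Every $x\in A$ satisfies $x_{(k)}>\bar b_k$ for all $k$. The first claim now follows from Theorem~\ref{thm:main}.

For \eqref{eq:simes} we may assume $a\leq1/2$. Take $b_k=2ka/n$ and use \eqref{eq:simesid}, noting that $\bar b_k=(k+1)a/n\geq ka/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
(i) If $V\geq1$ then $X_{(V)}\leq\alpha R/m$. So, for $t>0$, the event $V/\max(R,1)\geq t$ implies $X_{(V)}\leq V(\pi_0\alpha/t)/n$. By \eqref{eq:simes} its probability is at most $\beta/t$. Hence $\FDR\leq\int_0^1\min(1,\beta/t)\,dt=\beta\{1+\log(1/\beta)\}$.

(ii) Condition on the non-null inputs, and let $S(t)$ be the number of them that are at most $t$. Let $r$ be the largest $k\in\{1,\ldots,m\}$ with $1+S(\alpha k/m)\geq k$.

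Suppose $V=1$. Then $R=1+S(\alpha R/m)$, so $r\geq R$. It follows that at least $1+S(\alpha r/m)\geq r$ inputs are at most $\alpha r/m$, so $R\geq r$. Thus $R=r$. Using $\Prob(X_i\leq t)\leq2t$, which is the case $n=1$ of \eqref{eq:headline},
\begin{equation}
\E(V/R;V=1)\leq r^{-1}\,\Prob(X_{(1)}\leq\alpha r/m)\leq2\pi_0\alpha.\label{eq:V1}
\end{equation}

Next suppose $n\geq2$, and define on $[0,\infty)^n$ the lower semicontinuous convex function
\[
h(x)=\max_{|I|\geq2}\frac{|I|^2}{\sum_{i\in I}x_i}=\max_{k\geq2}\frac{k^2}{x_{(1)}+\cdots+x_{(k)}}.
\]
If $V\geq2$, taking $I$ to be the set of false discoveries shows that $V/R\leq(\alpha/m)h(X)$. Let $M=\max_{k\geq2}k/(nU_{(k)})$. For $k\geq2$,
\[
U_{(1)}+\cdots+U_{(k)}\geq\frac{2+\cdots+k}{nM}\geq\frac{k^2}{2nM},
\]
so $h(U)\leq2nM$. By the convex order, $\E(V/R;V\geq2)\leq2\pi_0\alpha\,\E(M)$.

It remains to bound $\E(M)$. For $0<a<1$, the event $M\geq1/a$ is the event in \eqref{eq:simesid} with
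\[
F=\{U_{(1)}\leq a/n,\ U_{(k)}>ka/n\text{ for all }k\geq2\}
\]
removed. Exactly one coordinate falls in $[0,a/n]$ with probability $a(1-a/n)^{n-1}$. Given this, rescale the other $n-1$ coordinates to $[0,1]$ and apply \eqref{eq:simesid} to them at level $(n-1)a/(n-a)$. The result is
\[
\Prob(F)=a(1-a)(1-a/n)^{n-2}\geq a(1-a)^2.
\]
Hence $\Prob(M\geq1/a)\leq2a^2-a^3$, and $\E(M)\leq1+\int_1^\infty(2x^{-2}-x^{-3})\,dx=5/2$. Together with \eqref{eq:V1}, this gives $\FDR\leq7\pi_0\alpha$.

For the lower bound, let $\alpha<1/2$ and take $m_1=\lceil\sqrt n\rceil$ non-null inputs, all equal to $\tau=\alpha(m_1+2)/m$, where $m=n+m_1$. Put $\eta=2\alpha/m$. Let $X=\E(U\mid\mathcal G)$, where $\mathcal G$ reveals whether $U_{(1)}\leq\eta$ and, in addition, the following.

If $U_{(1)}\leq\eta$, it reveals the position of the smallest coordinate. Since $U_{(1)}$ has a decreasing density, that coordinate of $X$ is at most $\eta/2=\alpha/m$. The other coordinates are at least $1/2$. Hence $V=R=1$.

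If $U_{(1)}>\eta$, it reveals the set $\{i:U_i\leq2\tau-\eta\}$. The corresponding coordinates of $X$ equal $\tau$, and the others are at least $1/2$. The size $N$ of the set is binomial with parameters $n$ and $2(\tau-\eta)/(1-\eta)$, so $N/m_1\to2\alpha$ in probability. When $N\geq2$ we have $V=N$ and $R=m_1+N$.

As $n\to\infty$, we have $\pi_0\to1$ and $\Prob(U_{(1)}>\eta)\to e^{-2\alpha}$. Therefore
\[
\FDR\longrightarrow1-e^{-2\alpha}+e^{-2\alpha}\frac{2\alpha}{1+2\alpha}=4\alpha+O(\alpha^2).
\]
Taking $\alpha$ small rules out any constant below $4$.
\end{proof}

\end{document}
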